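\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathcal H}}
\def\XX{{\mathcal X}}
\def\var{{\rm var}}
\def\BM{{\rm BM}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}

\begin{document}
\title{Complete intersections of quadrics and Verdier duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nagel's theorem, which computes the variable
cohomology of a complete intersection of quadrics from the intersection
cohomology of a double covering. Verdier duality and a dimension count
replace the Radon transformation and the decomposition theorem for the
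associated quadric bundle. The regularity hypothesis is weakened to a bound
on the dimensions of the corank loci.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to reach the middle cohomology of a smooth complete
intersection of quadrics
$$
X=V(Q_0,\ldots,Q_r)\subset\P^{n+1},\qquad r\le n,
$$
is through the linear spaces on the quadrics that contain $X$. These quadrics
are the fibers of a quadric bundle $f:\XX\to\P^r$. Let $\Delta_c\subset\P^r$
be the locus where the corank is at least $c$, and write $n=2m-i$ with
$i\in\{0,1\}$. On a fiber of corank $i$ the $m$-planes fall into two
families, and the choice of a family defines a double covering
$Z_i\to\Delta_i$. Its base is $\P^r$ for even $n$ and the discriminant for
odd $n$. Intersecting the $m$-planes with $X$ gives the cylinder map
$$
\Gamma_{i,*}:H^k(Z_i)\to H^{k+2m-2r}(X).
$$

For general pencils and nets $Z_i$ is smooth, and its relation to $X$ was
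studied by Reid, Tyurin, Beauville and O'Grady, among others
\cite{Reid,Tyurin,Beauville,OGrady}. For larger $r$ singularities appear.
Terasoma \cite{Terasoma} showed that for generic $X$ the cylinder map still
surjects onto the variable cohomology $H^{n-r}_\var(X)$, the quotient by the
classes that come from $\P^{n+1}$. Nagel \cite{Nagel} extended the cylinder
map to a map $\Gamma_{i,\#}$ on intersection cohomology. He proved the
following result for \emph{regular} quadric bundles, that is, when the corank
strata are smooth and $\codim\Delta_c=\binom{c+1}{2}$. Here $IH^*_\var(Z_i)$
is the quotient of $IH^*(Z_i)$ by $IH^*(\Delta_i)$.

\medskip
\noindent{\bf Theorem.} {\it Suppose that $\codim\Delta_c>c$ for all
$c\ge2$. This holds in particular if $f$ is regular.
\begin{enumerate}
\item[a)] The map $\Gamma_{i,\#}$ descends to an isomorphism
$$
IH^{r-i}_\var(Z_i)\xrightarrow{\ \sim\ }H^{n-r}_\var(X).
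$$
\item[b)] If $\sigma:\tilde Z_i\to Z_i$ is a resolution of singularities,
there is a correspondence $\tilde\Gamma_i$ from $\tilde Z_i$ to $X$ such that
the diagram
$$
\xymatrix{
H^k(Z_i)\ar[r]^{\omega}\ar[dr]_{\Gamma_{i,*}} &
IH^k(Z_i)\ar[r]^{\sigma^{\#}}\ar[d]^{\Gamma_{i,\#}} &
H^k(\tilde Z_i)\ar[dl]^{\tilde\Gamma_{i,*}}\\
& H^{k+2m-2r}(X) &}
$$
commutes for every $k$.
\end{enumerate}}

The heart of the matter is the structure of $Rf_*\Q$. In \cite{Nagel} it is
determined for the universal family of quadrics, using the decomposition
theorem, the perverse Lefschetz theorem, Brylinski's theorem on the Radon
transformation \cite{Brylinski} and a theorem of Brosnan, Fang, Nie and
Pearlstein \cite{BFNP}. The result is then restricted to a transversal linear
system. The purpose of this note is to give a proof without these steps.

We work directly with $f$. The powers of the hyperplane class split off
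constant summands of $Rf_*\Q$, and the complement is self-dual. A quadric of
corank $c$ contributes at most one further class, in degree $n+c$. The
inequality $\codim\Delta_c>c$ is therefore the support condition in the
definition of an intersection complex, and self-duality gives the cosupport
condition. So it suffices to study the cylinder map at a general point of
$\Delta_i$, where one argument covers both parities. From \cite{Nagel} we
keep the definitions of the maps, of which b) is a formal consequence. These
definitions involve the morphism $\sigma^\#$, which exists for any variety by
\cite{BBFGK}. The isomorphism of complexes behind a) is obtained without it.

The method has precedents. Self-duality combined with a dimension count is
the argument of Goresky and MacPherson for small maps \cite{GM}. Projectors
built from the hyperplane class are used for conic and quadric bundles in
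\cite{NS,Bouali}. A self-dual complement of the constant summands appears for
fibered surfaces in \cite[Prop.~3.2.1]{dCM}, and in higher dimension in work
of Dutta, Mattei and Shinder \cite[\S2]{DMS}, who test it against the axioms
of an intersection complex for families of curves. For other decompositions
of quadric bundles see \cite{CDN} and \cite[\S4]{LP}. What we add is the
observation that this method settles all coranks at once, together with the
local argument of Proposition \ref{prop:local}.

\medskip
\noindent{\bf Notation and conventions.} Varieties are complex and reduced,
but may be reducible, and $\dim\emptyset=-\infty$. All coefficients are
rational. Complexes of sheaves are objects of the bounded constructible
derived category, and $D$ is Verdier duality. A complex on a closed
subvariety is identified with its extension by zero. We write $h$ for the
hyperplane class of $\P^{n+1}$ and its pullbacks. The integers $n=2m-i$, $m$
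and $i$ are fixed, and we drop the index $i$ from $Z_i$ and $\Gamma_i$.

\section{The cylinder map on cohomology}

We allow a general base. Let $S$ be a smooth connected quasi-projective
subvariety of dimension $r$ of the space of quadrics in $\P^{n+1}$. Let
$\XX\subset\P^{n+1}\times S$ be the restriction of the universal quadric,
with projection $f:\XX\to S$, and let $\Delta_c\subset S$ be the locus of
corank at least $c$. We assume throughout that
\begin{equation}\tag{$*$}\label{eq:hyp}
\XX\text{ is smooth, and }\dim\Delta_c<r-c\text{ for all }c\ge2.
\end{equation}
Regular quadric bundles \cite[Def.~2.1]{Nagel} satisfy \eqref{eq:hyp}, since
$\binom{c+1}{2}>c$ for $c\ge2$. By generic smoothness the determinant does
not vanish identically on $S$, so $\Delta_1$ is a divisor. Put
$$
T=\Delta_i,\qquad T^\circ=\Delta_i\setminus\Delta_{i+1},\qquad t=r-i.
$$
Then $T$ has pure dimension $t$, the subset $T^\circ$ is dense in $T$, and
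$\dim\XX=n+r=2m+t$.

\subsection{Cohomology of a quadric}

The following facts are well known.

\begin{prop}\label{prop:quadric}
Let $Q\subset\P^{n+1}$ be a quadric of corank $c$.
\begin{enumerate}
\item[a)] The classes $1,h,\ldots,h^n$ are nonzero in $H^*(Q)$. The quotient
of $H^*(Q)$ by their span is zero if $n-c$ is odd, and is $\Q$ in degree
$n+c$ if $n-c$ is even.
\item[b)] If $c=i$, the classes $\lambda',\lambda''$ of the two families of
$m$-planes form a basis of $H_{2m}(Q)$, and
$\lambda'+\lambda''=h^{n-m}\cap[Q]$.
\end{enumerate}
\end{prop}

\begin{proof}
The smooth case is classical; see \cite{Reid}. In general $Q$ is a cone with
vertex $\P^{c-1}$ over a smooth quadric $Q'$ of dimension $n-c$ (empty if
$c=n+1$). The complement of the vertex is a vector bundle of rank $c$ over
$Q'$. Since $\P^{c-1}$ and $Q'$ have no odd homology, the Borel--Moore
sequence breaks up into exact sequences
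$$
0\to H_k(\P^{c-1})\to H_k(Q)\to H_{k-2c}(Q')\to0 .
$$
So $Q$ has the Betti numbers of $\P^n$, apart from one more class in degree
$(n-c)+2c$ when $n-c$ is even. As $Q$ has positive degree, $h^n\ne0$, and a)
follows. If $c=i=1$, the isomorphism $H_{2m}(Q)\to H_{2m-2}(Q')$ takes the
class of a cone to the class of its base. This reduces b) to the smooth case.
\end{proof}

\subsection{The double covering}

We recall the construction of \cite[\S2]{Nagel}. Let $F_m$ be the variety of
pairs $(s,\Lambda)$, where $s\in T$ and $\Lambda$ is an $m$-plane in
$f^{-1}(s)$, and let
$$
F_m\to Z\xrightarrow{\ \pi\ }T
$$
be the Stein factorisation. A holomorphic family of quadratic forms of
constant rank can locally be made constant by a linear change of coordinates.
Hence $\pi$ is an unramified double covering over $T^\circ$, whose sheets are
the two families of $m$-planes. In corank greater than $i$ the $m$-planes
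form one connected family, so the other fibers of $\pi$ are single points. As
$\pi$ is closed, $\pi^{-1}(T^\circ)$ is dense in $Z$.

Fix a closed subvariety $F\subset F_m$ that is generically finite of the same
degree $d\ge1$ over all components of $Z$, and each of whose components
dominates a component of $Z$. For example, one can take the dominant
components of a general linear section of $F_m$ in Pl\"ucker coordinates.
(In \cite{Nagel} $F$ is taken finite over $Z$; we do not need this.) Let
$\Gamma\to F$ be the tautological $\P^m$-bundle, with its proper maps
$p:\Gamma\to Z$ and $q:\Gamma\to\XX$.

If $Y$ has pure dimension $m+t$ and $g:Y\to\XX$ is proper, adjunction and the
smoothness of $\XX$ give
\begin{equation}\label{eq:gysin}
\Hom(Rg_*\Q_Y,\Q_\XX[2m])=H^\BM_{2m+2t}(Y).
\end{equation}
The Gysin morphism $g_*$ is the one that corresponds to $[Y]$. Since
$\pi p=fq$, we can form
$$
\Gamma_*=q_*\circ p^*:\ \pi_*\Q_Z\to Rf_*\Q_\XX[2m].
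$$
On cohomology this is the map $H^k(Z)\to H^{k+2m}(\XX)$ that sends $\alpha$
to the Poincar\'e dual of $q_*(p^*\alpha\cap[\Gamma])$.

\subsection{Passage to the complete intersection}

Let $H^*_\var(\XX)$ be the cokernel of the restriction map from
$H^*(\P^{n+1}\times S)$. In this subsection $S=\P^r$ is the linear system
that defines $X$. Then $X\times\P^r\subset\XX$, and restriction followed by
integration over $\P^r$ is a correspondence
$$
\kappa:H^k(\XX)\to H^{k-2r}(X).
$$
The maps to $H^*(X)$ in the Theorem are obtained from maps to $H^*(\XX)$ by
composing with $\kappa$. The next statement is the Cayley trick (cf.\
\cite{Terasoma}); we include a proof.

\begin{prop}\label{prop:cayley}
The map $\kappa$ induces isomorphisms
$H^k_\var(\XX)\cong H^{k-2r}_\var(X)$.
\end{prop}

\begin{proof}
Let $\eta$ be the hyperplane class of $\P^r$. The fiber of the projection
$\rho:\XX\to\P^{n+1}$ is $\P^r$ over a point of $X$, and a hyperplane of
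$\P^r$ elsewhere. By proper base change $R^{2r}\rho_*\Q=\Q_X$, and
$1,\eta,\ldots,\eta^{r-1}$ identify $\tau_{<2r}R\rho_*\Q$ with
$\bigoplus_{j=0}^{r-1}\Q[-2j]$. This gives a long exact sequence
$$
\cdots\to\bigoplus_{j=0}^{r-1}H^{k-2j}(\P^{n+1})\xrightarrow{\ u\ }
H^k(\XX)\xrightarrow{\ \kappa\ }H^{k-2r}(X)\to\cdots
$$
with $u((x_j))=\sum\eta^j\rho^*x_j$. The map $u$ is injective: if
$\sum_{j\le e}\eta^j\rho^*x_j=0$ with $e<r$, multiply by $\eta^{r-1-e}$ and
apply $\rho_*$ to get $x_e=0$. So $\kappa$ is surjective, and its kernel lies
in the image of $H^*(\P^{n+1}\times\P^r)$. Finally, $\kappa$ maps this image
onto the image of $H^*(\P^{n+1})$, because $\kappa(h^l\eta^j)$ is $h^l$ for
$j=r$ and zero otherwise.
\end{proof}

\section{The cylinder map on intersection cohomology}

\subsection{Intersection complexes}

Let $Y$ be a variety of pure dimension $t$, and let $L$ be a local system on
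a smooth dense Zariski open subset $V$. The intersection complex $\IC_Y(L)$
is the unique extension $P$ of $L[t]$ to $Y$ such that
\begin{equation}\label{eq:support}
\dim\{y\in Y\setminus V:\HH^j(P)_y\ne0\}<-j\quad\text{for all }j
\end{equation}
and such that the same holds for $DP$ \cite[1.4.24, 2.1.9]{BBD}. It does not
change when $V$ is shrunk, and restriction to $V$ is a bijection
\begin{equation}\label{eq:hom}
\Hom(\IC_Y(L),\IC_Y(M))\xrightarrow{\ \sim\ }\Hom(L,M);
\end{equation}
see \cite[V.9.2]{Borel}. We put $\IC_Y=\IC_Y(\Q)$ and
$IH^k(Y)=H^{k-t}(Y,\IC_Y)$. The canonical morphism $\omega:\Q_Y[t]\to\IC_Y$
is the identity on the smooth locus.

Let now $V\subset T^\circ$ be a smooth dense Zariski open subset. Write
$(\pi_*\Q_Z)|_V=\Q_V\oplus L$, where $L$ is the anti-invariant part. As $\pi$
is finite, $\pi_*$ is exact, commutes with $D$ and preserves
\eqref{eq:support}. Therefore
\begin{equation}\label{eq:cover}
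\pi_*\IC_Z=\IC_T\oplus\IC_T(L).
\end{equation}
By \eqref{eq:hom}, the inclusion $\pi^\#$ of the first summand is the only
morphism $\IC_T\to\pi_*\IC_Z$ that restricts to $\pi^*$ over $V$. In
particular $\pi^\#=\omega\circ\pi^*$ if $i=0$. The cokernel of
$\pi^\#:IH^k(T)\to IH^k(Z)$ is
$$
IH^k_\var(Z)=H^{k-t}(T,\IC_T(L)).
$$

\subsection{Comparison with a resolution}

Let $\sigma:\tilde Z\to Z$ be a resolution of singularities. Like any
resolution, it admits a morphism
$$
\sigma^\#:\IC_Z\to R\sigma_*\Q_{\tilde Z}[t]
\qquad\text{with}\qquad\sigma^\#\circ\omega=\sigma^*;
$$
see \cite{BBFGK,Weber}. We fix any such morphism. Let $\tilde\Gamma$ be a
resolution of the strict transform of $\Gamma$ in $\Gamma\times_Z\tilde Z$.
It comes with a map $\tilde p:\tilde\Gamma\to\tilde Z$ and a proper
birational map $\tilde\sigma:\tilde\Gamma\to\Gamma$. Put
$\tilde q=q\circ\tilde\sigma$, $\tilde\Gamma_*=\tilde q_*\circ\tilde p^*$ and
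\begin{equation}\label{eq:sharp}
\Gamma_\#=\tilde\Gamma_*\circ\sigma^\#:\ \pi_*\IC_Z\to Rf_*\Q_\XX[n+r].
\end{equation}
This morphism induces maps $\Gamma_\#:IH^k(Z)\to H^{k+2m}(\XX)$.

\begin{rmk}
This is the map of \cite[\S3]{Nagel}. There it is written $q_\#\circ p^\#$,
where $p^\#$ is constructed as
$\tilde\sigma_\#\circ\tilde p^*\circ\sigma^\#$, and $q_\#$, $\tilde\sigma_\#$
are morphisms of intersection complexes that lift the pushforward on
homology. Under \eqref{eq:gysin}, $q_\#\circ\tilde\sigma_\#$ is a class of
top degree on $\tilde\Gamma$ that agrees with $[\tilde\Gamma]$ on a dense
open set. Hence $q_\#\circ\tilde\sigma_\#=\tilde q_*$, and $q_\#\circ p^\#$
equals \eqref{eq:sharp}.
\end{rmk}

\begin{prop}\label{prop:compare}
We have $\Gamma_\#\circ\omega=\Gamma_*$ as morphisms from $\pi_*\Q_Z[t]$ to
$Rf_*\Q_\XX[n+r]$.
\end{prop}

\begin{proof}
Since $\tilde\sigma_*[\tilde\Gamma]=[\Gamma]$, we have
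$\tilde q_*\circ\tilde\sigma^*=q_*$ by \eqref{eq:gysin}. Thus
$\Gamma_\#\circ\omega=\tilde q_*\circ\tilde p^*\circ\sigma^*
=\tilde q_*\circ\tilde\sigma^*\circ p^*=q_*\circ p^*$.
\end{proof}

\section{Verdier duality}

\subsection{The variable part of the direct image}

Put
$$
A=Rf_*\Q_\XX[n+r],\qquad C=\bigoplus_{j=0}^n\Q_S[n+r-2j].
$$
The classes $1,h,\ldots,h^n\in H^*(\XX)$ define a morphism $a:C\to A$.
Complete it to a distinguished triangle
\begin{equation}\label{eq:triangle}
C\xrightarrow{\ a\ }A\xrightarrow{\ v\ }K\xrightarrow{+1}.
\end{equation}

\begin{prop}\label{prop:dual}
The triangle \eqref{eq:triangle} splits, and $DK\simeq K$.
\end{prop}

\begin{proof}
Since $\XX$ is smooth and $f$ is proper, $DA\simeq A$. Since $S$ is smooth,
$DC\simeq C$, with the summands $j$ and $n-j$ interchanged. So the dual of
\eqref{eq:triangle} is a triangle
$$
DK\to A\xrightarrow{\ b\ }C\xrightarrow{+1}.
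$$
Over a point where the fiber $Q$ is smooth, the self-duality of $A$ is
Poincar\'e duality on $Q$, and $b$ sends $x\in H^{2j}(Q)$ to
$\pm\int_Q x\,h^{n-j}$. At such a point $b\circ a$ acts on each cohomology
sheaf of $C$ by $\pm\deg Q=\pm2$. These sheaves are constant and $S$ is
connected, so $b\circ a$ is an isomorphism. Hence $A\simeq C\oplus DK$, with
$a$ the inclusion of the first summand. Its cone $K$ is therefore isomorphic
to $DK$.
\end{proof}

\begin{cor}\label{cor:IC}
After shrinking $V$, the sheaf $M=\HH^{-t}(K)|_V$ is a local system of rank
one, and $K\simeq\IC_T(M)$.
\end{cor}

\begin{proof}
By proper base change and Proposition \ref{prop:quadric} a), the stalk of $K$
at a point of corank $c$ is zero if $c-i$ is odd, and is $\Q$ in degree $c-r$
if $c-i$ is even. So $K$ is supported on $T$, and its stalks on $T^\circ$ are
$\Q$ in degree $-t$. By constructibility we may shrink $V$ so that $M$ is
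locally constant; then $K|_V=M[t]$.

Condition \eqref{eq:support} holds for $j=-t$ because
$\dim(T\setminus V)<t$. The other nonzero cohomology sheaves have degree
$j=c-r$ with $c\ge2$. They are supported on $\Delta_c$, and
$\dim\Delta_c<r-c=-j$ by \eqref{eq:hyp}. So $K$ satisfies
\eqref{eq:support}, and so does $DK\simeq K$.
\end{proof}

\subsection{The cylinder map at a general point}

\begin{prop}\label{prop:local}
After shrinking $V$, the map $\Q_V\oplus L\to M$ induced by $v\circ\Gamma_*$
is zero on $\Q_V$ and an isomorphism on $L$.
\end{prop}

\begin{proof}
Shrink $V$ so that $F\to Z$ is an unramified covering of degree $d$ over
$\pi^{-1}(V)$. Let $s\in V$ and $Q=f^{-1}(s)$. Choose a small open ball
$B\subset S$ around $s$ such that $W=B\cap T$ is a ball contained in $V$,
over which the quadratic form is constant in suitable coordinates. Then
$f^{-1}(W)\cong Q\times W$. The K\"unneth formula and duality on the manifold
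$f^{-1}(B)$ give
$$
H_{2m}(Q)=H^\BM_{2m+2t}(f^{-1}(W))=H^{2m}_{f^{-1}(W)}(f^{-1}(B))
=H^{-t}_W(B,A).
$$
As $K|_B$ is supported on $W$, we have $H^{-t}_W(B,K)=H^{-t}(B,K)=M_s$. So
$v$ induces a map
$$
\theta:H_{2m}(Q)\to M_s,
$$
and $\theta$ is surjective because $v$ is split.

The part of $\Gamma$ above either sheet of $\pi^{-1}(W)$ consists of $d$
families of $m$-planes over $W$, all of the same class. Hence
$v\circ\Gamma_*$ sends the two sheets to $d\,\theta(\lambda')$ and
$d\,\theta(\lambda'')$. By Proposition \ref{prop:quadric} b),
$\lambda'+\lambda''$ corresponds to $h^{n-m}\cap[f^{-1}(W)]$. The image of
this class in $H^{2m}(f^{-1}(B))=H^{-t}(B,A)$ is $h^{n-m}\cup f^*[W]$, where
$[W]\in H^{2i}(B)$. It comes from $H^{-t}(B,C)$, so
$\theta(\lambda'+\lambda'')=0$. Since $\theta$ is surjective,
$\theta(\lambda'-\lambda'')$ must generate $M_s$.
\end{proof}

\section{Main result}

\subsection{Quadric bundles}

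\begin{thm}\label{thm:bundle}
Let $f:\XX\to S$ satisfy \eqref{eq:hyp}. For every $k$ the map $\Gamma_\#$
induces an isomorphism
$$
IH^k_\var(Z)\xrightarrow{\ \sim\ }
H^{k+2m}(\XX)\Big/\sum_{j=0}^n h^j\cup f^*H^{k+2m-2j}(S).
$$
If $r\le n+1$, then for $k=r-i$ the right-hand side is $H^{n+r}_\var(\XX)$.
\end{thm}

\begin{proof}
By \eqref{eq:cover} and Corollary \ref{cor:IC}, $v\circ\Gamma_\#$ is a
morphism
$$
\IC_T\oplus\IC_T(L)\to\IC_T(M).
$$
Over $V$ it agrees with $v\circ\Gamma_*$, by Proposition \ref{prop:compare}.
By Proposition \ref{prop:local} and \eqref{eq:hom}, it is zero on the first
summand and an isomorphism on the second. Take hypercohomology in degree
$k-t$. Since \eqref{eq:triangle} splits, $H^{k-t}(S,K)$ is the quotient in
the statement. If $r\le n+1$ then $n+r<2n+2$, so $h^{n+1}$ does not
contribute to $H^{n+r}(\P^{n+1}\times S)$. This gives the last assertion.
\end{proof}

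\begin{rmk}
The proof applies to any morphism $\pi_*\IC_Z\to A$ whose composition with
$\omega$ is $\Gamma_*$. It shows that the isomorphism is independent of
$\sigma$ and $\sigma^\#$, and depends on $F$ only through the factor $d$.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:bundle} corresponds to \cite[Thms.~5.1 and 5.2]{Nagel}. If
$r>n+1$, which does not occur for complete intersections, variable cohomology
has to be understood as the quotient above and not as the cokernel of
restriction. For the universal conic ($n=1$, $r=5$) we have
$Z=\P^2\times\P^2$ and $IH^4_\var(Z)=\Q$, although all of $H^*(\XX)$ comes
from $\P^2\times\P^5$.
\end{rmk}

\subsection{Complete intersections}

\begin{proof}[Proof of the Theorem]
At a singular point $(x,s)$ of $\XX$ we would have $x\in X$ and
$\sum s_j\,dQ_j(x)=0$. This is impossible for a smooth complete intersection,
so \eqref{eq:hyp} holds. Since $r\le n$, part a) follows from Theorem
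\ref{thm:bundle} and Proposition \ref{prop:cayley}. The two triangles in b)
are Proposition \ref{prop:compare} and \eqref{eq:sharp}, composed with
$\kappa$.
\end{proof}

\begin{rmk}
The inequality $\codim\Delta_c>c$ cannot be replaced by
$\codim\Delta_c\ge c$. For a general net of diagonal quadrics in $\P^{2m+1}$
one has $\codim\Delta_2=2$, and the map in a) is not surjective; see
\cite{Terasoma} and \cite[Remark 5.6]{Nagel}.
\end{rmk}

\subsection{Webs of even-dimensional quadrics}

Let $r=3$ and $n=2m$, and suppose that $f$ is regular. Then $Z$ is a double
solid with ordinary double points. Let $\sigma:\tilde Z\to Z$ be their
blowup. We recover \cite[Thm.~5.7]{Nagel}.

\begin{cor}
The maps $\omega$, $\sigma^\#$ and $\kappa\circ\tilde\Gamma_*$ induce
isomorphisms
$$
\Gr^W_3H^3(Z)\cong IH^3(Z)\cong H^3(\tilde Z)\cong H^{2m-3}(X).
$$
\end{cor}

\begin{proof}
The exceptional divisor $E$ is a disjoint union of smooth quadric surfaces.
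The exact sequence of mixed Hodge structures
$$
H^2(E)\to H^3(Z)\xrightarrow{\ \sigma^*\ }H^3(\tilde Z)\to H^3(E)=0
$$
shows that $\sigma^*=\sigma^\#\circ\omega$ induces
$\Gr^W_3H^3(Z)\cong H^3(\tilde Z)$. In particular $\sigma^\#$ is surjective.
Projective spaces have no odd cohomology, so by the Theorem
$\kappa\circ\tilde\Gamma_*\circ\sigma^\#:IH^3(Z)\to H^{2m-3}(X)$ is
bijective. Hence $\sigma^\#$ is also injective, and all three maps are
isomorphisms.
\end{proof}

\end{document}
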